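\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\tP}{\tilde P}
\newcommand{\tQ}{\tilde Q}

\begin{document}

\title[Harmonic polynomials with constrained coefficients]{On the number of zeros of harmonic polynomials with unimodular or $\pm1$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Lundberg and A. Thomack (2023) asked how many zeros a harmonic polynomial $p(z)+\ol{q(z)}$ with $\deg p=n>\deg q$ can have when its coefficients are unimodular, or when they are $\pm1$. For arbitrary $p,q$ with unimodular coefficients, we show that $e^{i\alpha}p+\ol q$ has $O(n\log n\,(\log n+t))$ zeros for all $\alpha$ outside a set of measure $e^{-t}$. We also construct $p,q$ for which the average over $\alpha$ has order $n\log^2 n$. Hence the maximal mean valence has exact order $n\log^2n$, which exceeds the order $n\log n$ of the Kac model. For $\pm1$ coefficients we obtain subquadratic bounds with no exceptional set. In particular, there are at most $n^{4/3+o(1)}$ zeros when $\deg q=n-1$.
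\end{abstract}

\maketitle

\section{Introduction}

Consider a harmonic polynomial $H(z)=p(z)+\ol{q(z)}$ with $n=\deg p>m=\deg q\ge1$. The question of how many zeros $H$ can have goes back to T. Sheil-Small. A.S. Wilmshurst \cite{W} deduced from B\'ezout's theorem that there are at most $n^2$, and showed that this number is attained when $m=n-1$. For $m=1$ the sharp bound is $3n-2$, by work of D. Khavinson and G. \'Swiatek \cite{KS} and L. Geyer \cite{G}. The formula that Wilmshurst proposed for intermediate $m$ was disproved in \cite{LLL}. Linear growth for fixed $m$ was established recently by E. Lundberg, Z. Rosen and T. Zhang \cite{LRZ}, with the bound $(4m+1)n-5m$. When $m$ is comparable to $n$, these upper bounds are quadratic.

Random polynomials with coefficients of equal size have far fewer zeros. Continuing work of W. Li and A. Wei \cite{LW}, Lundberg and A. Thomack \cite{LT} showed that i.i.d.\ Gaussian coefficients give asymptotically $\frac12n\log n$ zeros on average when $m=n$. The average has order $n$ when $m/n$ is a constant less than one \cite{LuW}.

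This contrast led to two extremal problems in \cite{LT}. Call a polynomial \emph{unimodular} if all its coefficients have modulus one, and \emph{Littlewood} if they are all $\pm1$. The problems ask for the maximal number of zeros of $H$, with $n>m$, when $p$ and $q$ are unimodular, and when they are Littlewood. The same paper gives unimodular examples with $\frac2\pi n\log n+O(n)$ zeros, and an upper bound $O(n^{3/2})$ for the special family $p=z^n+q$, $q(0)=1$. To our knowledge, no subquadratic bound was known outside that family when $m$ is comparable to $n$.

Throughout, zeros of $H$ are counted without multiplicity, and $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Unimodular coefficients}

Multiplying $p$ by a phase keeps it unimodular. The unimodular class is therefore a union of one-parameter families
\[
H_\alpha(z)=e^{i\alpha}p(z)+\ol{q(z)},\qquad 0\le\alpha<2\pi .
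\]
Let $N(\alpha)$ be the number of zeros of $H_\alpha$. We call its average over $\alpha$ the \emph{mean valence} of the pair $p,q$. Our first result applies to every such family.

\begin{thm}\label{thm:upper}
Let $p,q$ be unimodular of degrees $n>m\ge1$. For every $t\ge0$,
\[
N(\alpha)\le C\,n\log n\,(\log n+t)
\]
for all $\alpha$ outside a set of measure at most $e^{-t}$. In particular, the mean valence is at most $Cn\log^2n$.
\end{thm}

Thus $N(\alpha)=O(n\log^2n)$ outside a set of measure $n^{-A}$, for any fixed $A$. The Gaussian result might suggest that one logarithm is superfluous. The next theorem shows that both are needed.

\begin{thm}\label{thm:lower}
For every sufficiently large $n$ there are unimodular $p,q$ of degrees $n$ and $n-1$ whose mean valence is at least $c\,n\log^2n$. In particular, some harmonic polynomial of these degrees with unimodular coefficients has at least $c\,n\log^2n$ zeros.
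\end{thm}

Together the two theorems determine the order of the maximal mean valence. They fall short of determining the maximum over all phases, since we have no new upper bound at the exceptional values of $\alpha$.

\subsection{Littlewood coefficients}

For Littlewood polynomials, arithmetic can take the place of averaging, and no exceptional set occurs.

\begin{thm}\label{thm:littlewood}
Let $p,q$ be Littlewood polynomials of degrees $n>m\ge1$. Then $p+\ol q$ has at most $Cn^{3/2}(\log n)^{1/2}$ zeros. If $n-m$ is odd, it has at most
\[
C\,n^{4/3}(\log n)^{2/3}
\]
zeros. For $m=n-1$ and all large $n$ there are examples with at least $c\,n\log n$ zeros.
\end{thm}

So for $m=n-1$, where the unconstrained maximum is $n^2$, the Littlewood constraint lowers the exponent to at most $4/3$.

\subsection{Comparison with analytic polynomials}

For an analytic polynomial with unimodular coefficients, Jensen's formula and the theorem of Erd\H os and Tur\'an \cite{ET} control the location of the zeros; see \cite{BEK}, \cite{E} for sharp results. A harmonic polynomial is a system of two real equations. The size of the functions does not by itself prevent two zero curves from being nearly tangent and crossing many times.

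In Theorem \ref{thm:upper} we complexify the lemniscate $|p|=|q|$, which does not depend on $\alpha$, and integrate by parts on it in the manner of Chern, Levine and Nirenberg \cite{CLN}. All near-tangencies then appear in a single logarithmic potential in the variable $\alpha$. The examples in Theorem \ref{thm:lower} come from a singular inner function. We make its coefficients small by composing with a high power of a Blaschke product; the decay of the coefficients of such powers is well known, see \cite{BFZ}.

The first bound in Theorem \ref{thm:littlewood} applies the Erd\H os--Tur\'an theorem to a resultant, an idea used for general systems by D'Andrea, Galligo and Sombra \cite{DGS}. The exponent $4/3$ needs two more ingredients. One is a computation modulo $2$. The other is a version of the determinant method of Bombieri and Pila \cite{BP}; see \cite{BN} for a complex analytic treatment of that method. The Littlewood examples adapt the construction in \cite{LT}.

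\subsection*{Outline of the paper}
Section \ref{sec:prelim} divides the plane into boxes and proves the local estimates. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:littlewood} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:littlewood}, respectively. Section \ref{sec:concl} describes what remains open. In view of Wilmshurst's bound, we may always assume that $n$ is large.

\section{Preparatory lemmas}\label{sec:prelim}

Let $p,q$ be unimodular and put $d=n-m$. Since $|p|>|q|$ for $|z|\ge3$, no $H_\alpha$ vanishes there. Define
\[
P(\zeta)=\zeta^np(1/\zeta),\qquad Q(\zeta)=\zeta^nq(1/\zeta).
\]
We use the coordinate $s$ given by $z=e^{is}$, and write
\[
\tp(s)=p(e^{is}),\quad \tq(s)=q(e^{is}),\quad \tP(s)=P(e^{-is}),\quad \tQ(s)=Q(e^{-is}).
\]
Then $\tP=e^{-ins}\tp$ and $\tQ=e^{-ins}\tq$. The functions $\tp,\tq$ are bounded by $n+1$ in the upper half-plane, and $\tP,\tQ$ are bounded by $n+1$ in the lower half-plane.

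The letter $I$ always denotes a dyadic subinterval of $[0,2\pi]$ of length $|I|\ge1/n$. It determines three \emph{boxes} in the $s$-plane:
\[
T_I^+=I\times[\tfrac12|I|,|I|],\qquad T_I^-=I\times[-|I|,-\tfrac12|I|],\qquad T_I^0=I\times[-|I|,|I|].
\]
For such a box $T$, let $T'$ be its closed $|I|/8$-neighborhood and $\Omega(T)$ its open $|I|/4$-neighborhood. Let $dA$ be area measure divided by $|I|^2$, and let $\|\cdot\|$ be the norm of $L^2(T',dA)$.

We also count the disk $T^c=\{|z|\le e^{-2\pi}\}$ as a box. There we use $z$ itself as the coordinate, so that $\tp=p$ and $\tq=q$, and we put $1$ in place of $|I|$. Up to similarity there are only three boxes, so constants that depend on the shape of a box are absolute.

The first lemma is standard.

\begin{lemma}\label{lem:jensen}
Let $f$ be holomorphic with $|f|\le1$ in $\Omega(T)$, and suppose that $\max_{T'}|f|\ge e^{-b}$ with $b\ge1$. Then $f$ has at most $Cb$ zeros in $T'$, and $\|\log|f|\|\le Cb$.
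\end{lemma}

\begin{proof}
The function $-\log|f|$ is the sum of a nonnegative harmonic function and of the Green functions of $\Omega(T)$ with poles at the zeros of $f$. Fix a compact neighborhood $K\subset\Omega(T)$ of $T'$. The Green function is bounded below on $K\times K$, so there are at most $Cb$ zeros in $K$. Each of their Green functions has bounded norm. The remaining terms add up to at most $Cb$ on $T'$, by Harnack's inequality.
\end{proof}

The next lemma supplies the lower bounds needed to apply this. We write $\log^-x=\max(0,-\log x)$ and $W=\tP'\tQ-\tP\tQ'$.

\begin{lemma}\label{lem:b}
There are numbers $b(I)\ge\log n$ and points $s_I\in T_I^+$ such that
\begin{equation}\label{eq:sumb}
\sum_{|I|=\ell}b(I)\le \frac{C\log n}{\ell}\qquad\text{for every }\ell,
\end{equation}
and
\[
|\tp(s_I)|,\ |\tp'(s_I)|,\ |\tq(s_I)|,\ |\tP(\ol{s_I})|\ \ge e^{-b(I)},\qquad
|\tQ(\ol{s_I})|,\ |W(\ol{s_I})|\ \ge e^{-b(I)-d|I|}.
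\]
\end{lemma}

\begin{proof}
Write $Q=\zeta^dQ_0$ and $\zeta(P'Q-PQ')=\zeta^dW_0$, so that $|Q_0(0)|=1$ and $|W_0(0)|=d$. Let a star denote conjugation of the coefficients. Each of the six polynomials $p,p',q,P^*,Q_0^*,W_0^*$ has modulus at least $1$ at the origin and at most $Cn^3$ on the unit disk. Let $V$ be the sum of $\log^-|f|$ over these six polynomials $f$. By subharmonicity of $\log|f|$, the mean of $V$ on every circle $|z|=r\le1$ is at most $C\log n$.

Choose $s_I$ to minimize $V(e^{is})$ on the top side of $T_I^+$, and set $b(I)=V(e^{is_I})+2\pi+\log n$. Then \eqref{eq:sumb} holds. The lower bounds follow because $e^{-i\ol{s_I}}$ is the conjugate of $e^{is_I}$ and has modulus $e^{-|I|}$.
\end{proof}

For the disk $T^c$ we use $b=\log n$, with the origin in place of $s_I$.

We next control the valence of $p/q$. Put
\[
\Phi(s,\sigma)=\tP(s)\ol{\tP(\sigma)}-\tQ(s)\ol{\tQ(\sigma)}.
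\]

\begin{lemma}\label{lem:valence}
\textup{(a)} The function $\tp/\tq$ takes each value at most $C(n|I|+b(I))$ times in $(T_I^0)'$.

\textup{(b)} For every $\sigma\in(T_I^-)'$,
\[
\max_{s\in(T_I^-)'}|\Phi(s,\sigma)|\ge\exp\big(-C\,b(I)-C\log^-|\tP(\sigma)|\big).
\]
\end{lemma}

\begin{proof}
For $h=A\tP-B\tQ$ with constants $A,B$, we have
\[
h'\tQ-h\tQ'=AW,\qquad h'\tP-h\tP'=BW .
\]
Evaluate these identities at $\ol{s_I}$. There $\tP,\tQ$ and their derivatives are $O(n^2)$, and $h'$ can be bounded by Cauchy's estimate on a disk of radius $|I|/8$. This gives
\begin{equation}\label{eq:h}
\max_{(T_I^-)'}|h|\ge\max(|A|,|B|)\,e^{-Cb(I)-d|I|}.
\end{equation}
On $\Omega(T_I^0)$ we have $|h|\le Cn\max(|A|,|B|)e^{2n|I|}$, so (a) follows from Lemma \ref{lem:jensen}.

For (b), take $A=\ol{\tP(\sigma)}$, $B=\ol{\tQ(\sigma)}$ and $\beta=b(I)+\log^-|A|$. If $d|I|\le10\beta$, the claim follows from \eqref{eq:h}. Otherwise we use that $|\tQ|\le ne^{-d|I|/4}$ on $\Omega(T_I^-)$. Since $\beta\ge\log n$, this yields
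\[
|h(\ol{s_I})|\ge e^{-\beta}-n^2e^{-5\beta}\ge\tfrac12e^{-\beta}.\qedhere
\]
\end{proof}

The last lemma counts the zeros in one box and isolates their dependence on the phase.

\begin{lemma}\label{lem:count}
Let $f,g$ be holomorphic and bounded by $1$ in $\Omega(T)$, with $u=f/g$ nonconstant. For $s\in T'$, let $k(s)$ be the number of $\sigma\in T'$ with $u(s)=1/\ol{u(\sigma)}$. There is a positive measure $\nu$ on $[0,2\pi)$, of mass at most $C\|k\|$, with the following property. For every $\alpha$, the number of zeros of $e^{i\alpha}f+\ol g$ in $T$, apart from common zeros of $f$ and $g$, is at most
\begin{equation}\label{eq:count}
C\,\|k\|\,\Big\|\log\frac2{|fg|}\Big\|+\int\log\frac{2}{|e^{i\alpha}-e^{i\beta}|}\,d\nu(\beta).
\end{equation}
\end{lemma}

\begin{proof}
The set
\[
X=\{(s,\sigma)\in\Omega(T)\times\Omega(T):\ u(s)=1/\ol{u(\sigma)}\}
\]
is a complex curve in the coordinates $(s,\ol\sigma)$. Neither coordinate is constant on any of its components. Let $\mu$ be the measure $dA(s)+dA(\sigma)$ on $X'=X\cap(T'\times T')$. The relation defining $X$ is symmetric, so both projections of $X'$ have multiplicity function $k$. In particular, the mass of $\mu$ is $2\int_{T'}k\,dA$.

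The function $G=e^{i\alpha}f(s)+\ol{g(\sigma)}$ is holomorphic on $X$, and $|G|\le2$. Each zero $s$ that we wish to count gives a zero $(s,s)\in X$ of $G$. Fix a smooth $\chi\ge0$ that equals $1$ on $T\times T$ and is supported in the interior of $T'\times T'$. Green's formula on the normalization of $X$ bounds the number of these zeros by
\begin{equation}\label{eq:green}
\frac i\pi\int_X\log\frac{|G|}2\ \partial\ol\partial\chi\ \le\ C\int_{X'}\log\frac2{|G|}\,d\mu .
\end{equation}
If $G$ vanishes identically on a component that meets the support of $\chi$, the right side is infinite and the bound is trivial.

Let $\beta$ be the argument of $-\ol{g(\sigma)}/f(s)$, which is defined $\mu$-almost everywhere. For nonzero $a,b\in\CC$ one has $|a-b|\ge\frac12\max(|a|,|b|)\big|a/|a|-b/|b|\big|$. Hence
\[
\log\frac2{|G|}\le\log\frac{2}{\max(|f(s)|,|g(\sigma)|)}+\log\frac2{|e^{i\alpha}-e^{i\beta}|}.
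\]
In the first term, bound the maximum below by $|f(s)|$ when integrating against $dA(s)$, and by $|g(\sigma)|$ when integrating against $dA(\sigma)$. The Cauchy--Schwarz inequality then gives the first term of \eqref{eq:count}. For the second term, let $\nu$ be the image of $C\mu$ under $\beta$. This measure does not depend on $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Call $I$ \emph{good} if $b(J)\le n|J|$ for every dyadic $J\supseteq I$. By \eqref{eq:sumb}, the interval $[0,2\pi]$ is good. A good interval has length at least $(\log n)/n$, so $b$ is defined on both of its halves. All zeros of $H_\alpha$ are covered by the following boxes:
\begin{itemize}
\item the disk $T^c$;
\item the boxes $T_I^+$ and $T_I^-$, for every good $I$;
\item the box $T_I^0$, for every good $I$ that has a half $I_1$ which is not good.
\end{itemize}

In each box we apply Lemma \ref{lem:count} to $f=\tp/S$ and $g=\tq/S$. We take $S=n+1$ for $T^c$ and $T_I^+$, and $S=(n+1)e^{2n|I|}$ for $T_I^-$ and $T_I^0$. Since $\log n\le b(I)\le n|I|$, the two norms in \eqref{eq:count} have the following bounds:
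\[
\begin{array}{c|cccc}
 & T^c & T_I^+ & T_I^- & T_I^0\\ \hline
\|k\| & Cn & Cn|I| & Cb(I) & Cn|I|\\
\|\log(2/|fg|)\| & C\log n & Cb(I) & Cn|I| & Cn|I|
\end{array}
\]
The second row follows from Lemmas \ref{lem:jensen} and \ref{lem:b}. In the first row, the entry for $T^c$ holds because $p/q$ has degree at most $n$. The entries for $T_I^+$ and $T_I^0$ follow from Lemma \ref{lem:valence}(a).

For $T_I^-$, the number $k(\sigma)$ is at most the number of zeros of $\Phi(\cdot,\sigma)$ in $(T_I^-)'$. By Lemmas \ref{lem:jensen} and \ref{lem:valence}(b), this is at most $C(b(I)+\log^-|\tP(\sigma)|)$. Applying Lemma \ref{lem:jensen} once more, to $\tP/(n+1)$, gives
\begin{equation}\label{eq:kminus}
\|k\|\le Cb(I)\quad\text{for the box }T_I^- .
\end{equation}
This estimate does not require $I$ to be good.

Thus the first term of \eqref{eq:count} is at most $Cn|I|b(I)$ for $T_I^\pm$. For $T_I^0$ it is at most $C(n|I|)^2\le Cn|I_1|b(I_1)$, because $b(I_1)>n|I_1|$. There are $O(\log n)$ possible lengths $|I|$. By \eqref{eq:sumb}, these terms therefore add up to at most $Cn\log^2n$.

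Let $\nu$ now denote the sum of the measures from all the boxes. By the first row of the table, its mass is at most
\[
M:=Cn+C\sum_In|I|\le Cn\log n.
\]
The polynomials $p$ and $q$ have at most $m$ common zeros. We conclude that, for every $\alpha$,
\begin{equation}\label{eq:potential}
N(\alpha)\le Cn\log^2n+U(\alpha),\qquad U(\alpha)=\int\log\frac2{|e^{i\alpha}-e^{i\beta}|}\,d\nu(\beta).
\end{equation}
The kernel is nonnegative, so convexity of the exponential gives
\[
\int_0^{2\pi}e^{U(\alpha)/2M}\,d\alpha\le\int_0^{2\pi}\Big(\frac2{|e^{i\alpha}-1|}\Big)^{1/2}d\alpha\le C.
\]
By Markov's inequality, $U\le 2M(t+C)$ outside a set of measure $e^{-t}$. This proves the first assertion. The bound on the mean valence follows by integrating \eqref{eq:potential}. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $m=n-1$, and the zeros will lie outside the unit disk. Write $\zeta=1/z=e^{-y+i\theta}$. Let $\Lambda$ be the part of the lemniscate $|P|=|Q|$ on which $n^{-1/5}\le y\le2\pi$. Let $Z(\theta)$ be the number of points of $\Lambda$ with argument $\theta$.

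\begin{prop}\label{prop:rays}
For all unimodular $p,q$ of degrees $n$ and $n-1$,
\[
\int_0^{2\pi}N(\alpha)\,d\alpha\ge2n\int_0^{2\pi}Z(\theta)\,d\theta-Cn^{2/5}\log^2n .
\]
\end{prop}

\begin{proof}
After removing finitely many points, $\Lambda$ is a finite union of analytic arcs on which $PQ\ne0$. A point of such an arc is a zero of $H_\alpha$ exactly when $\alpha\equiv\pi-\arg(pq)$ modulo $2\pi$. Moreover, $\arg(pq)=\arg(PQ)-2n\theta$. The total variation of a function is the integral of its number of preimages, so
\[
\int_0^{2\pi}N(\alpha)\,d\alpha\ge\int_\Lambda|d\arg(pq)|\ge2n\int_0^{2\pi}Z(\theta)\,d\theta-\int_\Lambda|d\arg(PQ)| .
\]
For the same reason, the last integral equals the integral over $\alpha$ of the number of zeros of $e^{i\alpha}P+\ol Q$ on these arcs. The boxes $T_I^-$ with $|I|\ge n^{-1/5}$ cover $\Lambda$. In each of them, apply Lemma \ref{lem:count} to $\tP/(n+1)$ and $\tQ/(n+1)$. Both norms are at most $Cb(I)$, by \eqref{eq:kminus} and by Lemmas \ref{lem:jensen} and \ref{lem:b} with $d=1$. Integrating \eqref{eq:count} over $\alpha$ and using \eqref{eq:sumb}, we obtain
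\[
\int_\Lambda|d\arg(PQ)|\le C\sum_{|I|\ge n^{-1/5}}b(I)^2\le C(n^{1/5}\log n)^2.\qedhere
\]
\end{proof}

It remains to make $\Lambda$ cross an average ray at least $c\log^2n$ times. We first construct the polynomial that will serve as $P+Q$.

\begin{lemma}\label{lem:F}
For large $n$ there are an even polynomial $F(\zeta)=1+\sum_{j=1}^nF_j\zeta^j$ with $|F_j|\le1$ and a set $\Theta\subset[0,2\pi)$ with the following properties. For each $\theta\in\Theta$ there are a number $y_\theta\in[n^{-1/5},n^{-1/10}]$, an integer $J_\theta\ge\log n$, and a subinterval of $[y_\theta,3y_\theta]$ on which $y\mapsto F(e^{-y+i\theta})$ does not vanish and changes its argument by at least $\pi J_\theta$. Moreover,
\[
\int_\Theta J_\theta\,d\theta\ge c\log^2n .
\]
\end{lemma}

\begin{proof}
Consider the even Blaschke product $B(\zeta)=\zeta^2(2\zeta^2-1)/(2-\zeta^2)$. We have $B(e^{i\theta})=e^{i\phi(\theta)}$, where $\phi$ is analytic in a strip around the real axis and
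\[
\phi'(\theta)=2+\frac6{5-4\cos2\theta}\in[2,8].
\]
The zeros of $\phi''$ are simple. By van der Corput's lemma, every Taylor coefficient of $B^k$ is therefore at most $Ck^{-1/3}$ in modulus.

Put $L=\lfloor n^{1/10}\rfloor$, $\eta=n^{-1/100}$ and $\kappa=\frac1{100}\log n$. Define
\[
S(v)=\exp\Big(-\frac{\kappa v}{1-v}\Big)=1+\sum_{j\ge1}S_jv^j,\qquad F_\infty=S(e^{-\eta}B^L).
\]
Since $|S|\le e^{\kappa/2}$ in the unit disk, the Cauchy--Schwarz inequality gives
\[
\sum_{j\ge1}|S_j|e^{-\eta j}\le e^{\kappa/2}\eta^{-1/2}=n^{1/100}.
\]
Hence $F_\infty(0)=1$, and all other Taylor coefficients of $F_\infty$ have modulus at most $Cn^{1/100}L^{-1/3}\le1$. Let $F$ be the Taylor polynomial of $F_\infty$ of degree $n$.

Let $\tau=\tau(\theta)\in(-\pi,\pi]$ be congruent to $L\phi(\theta)$ modulo $2\pi$. Fix a sufficiently small absolute constant $\tau_1$, and set
\[
\Theta=\{\theta:\eta\le\tau\le\tau_1\},\qquad y_\theta=\frac{\tau}{L\phi'(\theta)},\qquad J_\theta=\Big\lfloor\frac{\kappa}{100\tau}\Big\rfloor .
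\]
Then $y_\theta$ and $J_\theta$ lie in the stated ranges. For $\theta\in\Theta$, let $y$ vary so that $\xi=\eta+Ly\phi'(\theta)$ runs from $2\tau$ to $3\tau$. These values of $y$ lie in $[y_\theta,3y_\theta]$. By Taylor's formula for $\phi(\theta+iy)$,
\[
e^{-\eta}B(e^{-y+i\theta})^L=\exp\big(-\xi+i\tau+O(\tau^2)\big).
\]
Since $1/(e^w-1)=1/w+O(1)$ near $w=0$, it follows that
\[
\log F_\infty(e^{-y+i\theta})=-\frac{\kappa}{\xi-i\tau}+O(\kappa).
\]
So the argument of $F_\infty$ changes by $\kappa/(10\tau)+O(\kappa)\ge\kappa/(20\tau)$, and $|F_\infty|\ge e^{-C\kappa/\eta}$. On the other hand,
\[
|F-F_\infty|\le\sum_{j>n}e^{-jy}\le n^{1/5}e^{-n^{4/5}}.
\]
Thus $F=(1+o(1))F_\infty$ on the segment, and the argument of $F$ changes by at least $\pi J_\theta$.

Finally, $L\phi$ winds $4L$ times around the circle with speed at most $8L$. Hence
\[
\int_\Theta\frac{d\theta}{\tau}\ge\frac12\log\frac{\tau_1}{\eta}\ge c\log n ,
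\]
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G=1+\sum_{j=1}^nG_j\zeta^j$ have independent random coefficients, chosen as follows. If $F_j\ne0$, let
\[
G_j=\pm\, i\,\frac{F_j}{|F_j|}\sqrt{4-|F_j|^2}
\]
with a fair sign. If $F_j=0$, which includes all odd $j$, let $G_j$ be uniform on $\{\pm2,\pm2i\}$. In both cases $|F_j\pm G_j|=2$. Put $P=(F+G)/2$ and $Q=(F-G)/2$. Then $p=z^nP(1/z)$ and $q=z^nQ(1/z)$ are unimodular of degrees $n$ and $n-1$, and
\[
|P|^2-|Q|^2=\Re(\ol FG).
\]

Fix $\theta\in\Theta$ and write $J=J_\theta$. By Lemma \ref{lem:F}, there are $y_0<\dots<y_J$ in $[y_\theta,3y_\theta]$ such that consecutive values of $F$ at the points $\zeta_l=e^{-y_l+i\theta}$ have negative ratio. At least $J/2$ of the gaps $y_{l+1}-y_l$ are at most $4y_\theta/J$. For such a gap, put $\omega=F(\zeta_l)/|F(\zeta_l)|$ and
\[
Y=\Re(\ol\omega G(\zeta_l)),\qquad Y'=\Re(\ol\omega G(\zeta_{l+1})).
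\]
If $YY'>0$, then $\Re(\ol FG)$ changes sign between $\zeta_l$ and $\zeta_{l+1}$.

The variable $Y$ is a sum of independent terms bounded by $2$. The odd indices alone contribute at least $\sum_{j\le n,\ j\text{ odd}}2e^{-6jy_\theta}\ge c/y_\theta$ to its variance. By the Berry--Esseen theorem, there is an absolute $c_1>0$ such that $|Y|>c_1y_\theta^{-1/2}$ with probability at least $3/4$. Also
\[
\EE|Y-Y'|^2\le4\Big(\frac{4y_\theta}{J}\Big)^2\sum_{j\ge1}j^2e^{-2jy_\theta}\le\frac{C}{J^2y_\theta}.
\]
Since $J\ge\log n$, we have $|Y-Y'|\le c_1y_\theta^{-1/2}$ with probability at least $3/4$. Hence $YY'>0$ with probability at least $1/2$, and so $\EE Z(\theta)\ge J_\theta/4$.

Integrating over $\Theta$, we find a choice of $G$ for which $\int_0^{2\pi}Z(\theta)\,d\theta\ge c\log^2n$. Proposition \ref{prop:rays} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:littlewood}}\label{sec:littlewood}

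Let $p,q$ be Littlewood polynomials. In this section $F$ and $G$ denote the polynomials
\[
F(z,w)=p(z)+q(w),\qquad G(z,w)=q(z)+p(w),
\]
and $\mathcal S\subset\CC^2$ is the set of their common zeros. A zero $z$ of $H=p+\ol q$ gives the point $(z,\ol z)\in\mathcal S$. The exponent $4/3$ comes from the following two estimates, in which $1/n\le\ell\le1/4$.

\begin{prop}\label{prop:near}
If $n-m$ is odd, then $H$ has at most $C(n\log n+n^2\ell)$ zeros with $|\log|z||\le\ell$.
\end{prop}

\begin{prop}\label{prop:far}
For all $n>m$, the polynomial $H$ has at most $C\ell^{-1/2}n\log n$ zeros with $|\log|z||\ge\ell$.
\end{prop}

\subsection{Resultants}

Modulo $F$ and $G$, both $z^n$ and $w^n$ are integer polynomials of total degree less than $n$. Hence the monomials
\begin{equation}\label{eq:monomials}
z^aw^b,\qquad0\le a,b<n,
\end{equation}
span $\ZZ[z,w]/(F,G)$ over $\ZZ$. It follows that $F$ and $G$ have at most $n^2$ common zeros over any field. It also follows that the coordinates of the points of $\mathcal S$ are algebraic integers.

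We use a standard property of resultants over an algebraically closed field. Suppose that $A(z,t)$ and $B(z,t)$ have finitely many common zeros, and that the leading coefficient of $A$ in $z$ is a nonzero constant. Then the order of $\operatorname{Res}_z(A,B)$ at $t_0$ is the sum of the intersection multiplicities of $A=0$ and $B=0$ on the line $t=t_0$.

The resultant $\operatorname{Res}_z(F,G)$ is a nonzero integer polynomial in $w$. By Hadamard's inequality for the Sylvester determinant, its modulus is at most $e^{Cn\log n}$ on the unit circle. Jensen's formula and the symmetry of $\mathcal S$ in $z$ and $w$ give
\begin{equation}\label{eq:height}
\sum_{(z,w)\in\mathcal S}\big(\log^+|z|+\log^+|w|\big)\le Cn\log n .
\end{equation}

Next we eliminate in favor of $t=zw$, and put
\[
R(t)=\operatorname{Res}_z\big(z^mF(z,t/z),\ z^nG(z,t/z)\big).
\]
Both arguments have degree $n+m$ in $z$ and leading coefficient $\pm1$. When $t\ne0$, neither vanishes at $z=0$. Thus $R$ is a nonzero integer polynomial, and the Sylvester determinant gives
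\begin{equation}\label{eq:R}
\deg R\le4n^2,\qquad\max_{|t|=1}|R(t)|\le e^{Cn\log n}.
\end{equation}
For $t>0$, the number of zeros of $H$ with $|z|^2=t$ is at most the order of $R$ at $t$.

\subsection{Proof of Proposition \ref{prop:near}}

\noindent{\bf Claim.} If $n-m$ is odd, the order $\mu$ of $R$ at $t=1$ is at most $2n$.

Reduction modulo $2$ can only increase this order. It commutes with the resultant because the leading coefficients are odd. So we may work over the algebraic closure of $\mathbb F_2$, where
\[
(z+1)p(z)=z^{n+1}+1,\qquad(z+1)q(z)=z^{m+1}+1 .
\]
There are at most $n+m$ common zeros of $F$ and $G$ with $zw=1$. It suffices to show that the Jacobian $D=p'(z)p'(w)+q'(z)q'(w)$ is nonzero at each of them.

Let $(z,1/z)$ be such a zero. Then $z\ne1$, since $F(1,1)=n+m+2$ is odd. The two equations read
\[
z^mp(z)=q(z),\qquad z^nq(z)=p(z).
\]
We also have $(z+1)p'(z)=(n+1)z^n+p(z)$, and similarly for $q$.

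If $p(z)=0$, then $q(z)=0$ and $z^{n+1}=z^{m+1}=1$. The same holds for $w=1/z$, and we get
\[
(z+1)(w+1)D=(n+1)^2+(m+1)^2=1.
\]
If $p(z)\ne0$, then $z^{n+m}=1$. Multiplying the first equation by $z+1$ gives $(z+1)(z^m+1)=0$. Hence $z^m=z^n=1$ and $p(z)=q(z)=1$. Again the same holds for $w$, and
\[
(z+1)(w+1)D=n^2+m^2=1.
\]
This proves the Claim.

Write $R=(t-1)^\mu R_1$. Then $R_1(1)$ is a nonzero integer. By \eqref{eq:R} and the Claim, on the circle $|t-1|=8\ell$ we have
\[
|R_1(t)|\le(8\ell)^{-\mu}\,e^{Cn\log n}(1+8\ell)^{4n^2}\le e^{C(n\log n+n^2\ell)}.
\]
By Jensen's formula, $R_1$ has at most $C(n\log n+n^2\ell)$ zeros in $|t-1|\le4\ell$, counted with multiplicity. The same bound therefore holds for $R$. This disk contains $|z|^2$ whenever $|\log|z||\le\ell$. \qed

\subsection{Proof of Proposition \ref{prop:far}}

Many points on one analytic curve force an interpolation determinant to be small. We need a version of this fact with explicit dependence on the curve.

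\begin{lemma}\label{lem:det}
Let $\Psi,f_1,\dots,f_L$ be holomorphic and bounded by $1$ in the unit bidisk, and suppose that $|\Psi(0)|\ge e^{-k}$ with $k\ge1$. Let $x_1,\dots,x_M$, where $M\le L$, be zeros of $\Psi$ whose coordinates have modulus at most $e^{-2}$. Then the product of the $M$ singular values of the matrix $(f_l(x_i))$ is at most $(CL)^Me^{-M^2/4k}$.
\end{lemma}

\begin{proof}
In this proof norms are taken in the Hardy space $H^2$ of the bidisk. Let $E:H^2\to\CC^M$ be evaluation at the points $x_i$, so that $\|E\|\le2\sqrt M$. For $j\ge1$, let $\Pi$ be the orthogonal projection onto the polynomials of degree less than $j$ in each variable. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
|(h-\Pi h)(x_i)|\le2e^{-2j}\|h\|\qquad(h\in H^2).
\end{equation}

The operator $h\mapsto\Pi(\Psi h)$ on $\Pi H^2$ has norm at most $1$. It is triangular with diagonal entries $\Psi(0)$, so its determinant has modulus at least $e^{-kj^2}$. Hence at most $kj$ of its singular values are less than $e^{-j}$. Let $V$ be the span of the corresponding left singular vectors.

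If $h\in H^2$ is orthogonal to $V$, then $\Pi h=\Pi(\Psi h_1)$ for some $h_1$ with $\|h_1\|\le e^j\|h\|$. Apply \eqref{eq:tail} to $h$ and to $\Psi h_1$. Since $\Psi(x_i)=0$, this gives $|h(x_i)|\le4e^{-j}\|h\|$. So all but at most $kj$ singular values of $E$ are at most $4\sqrt Me^{-j}$.

Taking $j=\lfloor M/2k\rfloor$, we see that the product of the singular values of $E$ is at most
\[
(4\sqrt M)^Me^{-jM/2}\le(C\sqrt M)^Me^{-M^2/4k}.
\]
This bound holds trivially when $j=0$. Finally, our matrix is the composition of $E$ with a map $\CC^L\to H^2$ of norm at most $\sqrt L$.
\end{proof}

Let $L=|\mathcal S|\le n^2$. The monomials \eqref{eq:monomials} span all functions on $\mathcal S$. We can therefore choose $L$ of them whose values on $\mathcal S$ form a matrix with determinant $\Delta\ne0$. This determinant is an algebraic integer, and Galois conjugation only permutes the rows. Hence $\Delta^2\in\ZZ$, and
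\begin{equation}\label{eq:Delta}
|\Delta|\ge1 .
\end{equation}

The zeros in question are covered by $T^c$ and by the boxes $T_I^\pm$ with $|I|\ge\ell$. For such a box $T$, with associated number $b$, define
\[
\Psi(s,\sigma)=\frac{\tp(s)+\ol{\tq(\sigma)}}{2(n+1)}\quad\text{for }T^c\text{ and }T_I^+,\qquad
\Psi(s,\sigma)=\frac{\Phi(s,\sigma)}{2(n+1)^2}\quad\text{for }T_I^- .
\]
This function is holomorphic in $(s,\ol\sigma)$ and bounded by $1$ on $\Omega(T)\times\Omega(T)$. It vanishes at $(s,s)$ whenever $s$ corresponds to a zero of $H$. Moreover,
\[
\max_{T'\times T'}|\Psi|\ge e^{-Cb}.
\]
In the first case this follows from Cauchy's estimate and the lower bound on $\tp'$ in Lemma \ref{lem:b} (for $T^c$, from $|p'(0)|=1$). In the second case it is Lemma \ref{lem:valence}(b) with $\sigma=\ol{s_I}$.

Cut $T$ into boundedly many cells, each of diameter at most $e^{-2}|I|/4$ and of $dA$-measure at least $c$. For a cell $K$, write $b_K=b$. Applying Lemma \ref{lem:jensen} first in $s$ and then in $\sigma$, we find a point of $K\times K$ where $|\Psi|\ge e^{-Cb_K}$. The bidisk of radius $|I|/4$ around this point lies in $\Omega(T)\times\Omega(T)$. After rescaling, Lemma \ref{lem:det} applies to the zeros of $H$ in $K$, with $k=Cb_K$.

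On this bidisk the monomials \eqref{eq:monomials} are bounded by $1$ in the case of $T^c$ and $T_I^+$. In the case of $T_I^-$ they are bounded by $e^{5n|I|/2}$, which is at most $|z|^{5n}$ for each zero $z$ in the cell.

Assign each zero in question to one cell containing it, and let $M_K$ be the number assigned to $K$. Group the rows of $\Delta$ accordingly, with every remaining row forming a group by itself. The row of $(z,w)$ has norm at most $n\max(1,|z|)^n\max(1,|w|)^n$. By the Hadamard--Fischer inequality, $|\Delta|$ is at most the product of the singular values of all the groups. Combining this with \eqref{eq:Delta} and \eqref{eq:height}, we obtain
\[
0\le\log|\Delta|\le Cn^2\log n-c\sum_K\frac{M_K^2}{b_K}.
\]
By \eqref{eq:sumb}, $\sum_Kb_K\le C\ell^{-1}\log n$. Therefore
\[
\sum_KM_K\le\Big(\sum_K\frac{M_K^2}{b_K}\Big)^{1/2}\Big(\sum_Kb_K\Big)^{1/2}\le C\ell^{-1/2}n\log n ,
\]
which proves the proposition. \qed

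\subsection{Completion of the proof}

If $n-m$ is odd, add the bounds in Propositions \ref{prop:near} and \ref{prop:far} with $\ell=(n^{-1}\log n)^{2/3}$. This gives $Cn^{4/3}(\log n)^{2/3}$.

For general $m$ we use the Erd\H os--Tur\'an theorem \cite{ET}. It implies that a polynomial $\sum_{j=0}^kc_jt^j$ with $c_0c_k\ne0$ has at most
\[
C\Big(k\log\frac{\sum_j|c_j|}{\sqrt{|c_0c_k|}}\Big)^{1/2}
\]
positive zeros, counted with multiplicity. Apply this to the integer polynomial $R$, after dividing by a power of $t$. By \eqref{eq:R}, $H$ has at most $Cn^{3/2}(\log n)^{1/2}$ zeros.

For the examples we follow \cite{LT} and take $p=z^n+q$, where now $q=\sum_{j<n}\varepsilon_jz^j$ has independent fair signs. On the ray of argument $\theta=\pi k/n$, the function
\[
H(re^{i\theta})=(-1)^kr^n+2\sum_{j<n}\varepsilon_jr^j\cos j\theta
\]
is real. For $\theta\in[\pi/4,3\pi/4]$ and $y\ge n^{-1/2}$ we have
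\[
\sum_{j<n}e^{-jy}\cos^2j\theta=\frac1{2y}+O(1).
\]
Let $n^{-1/2}\le y\le n^{-1/4}$, and consider the values of $\sqrt y\,H$ at $r=e^{-y}$ and $r=e^{-2y}$. By Lyapunov's central limit theorem, this pair converges in distribution to a fixed nondegenerate centered Gaussian vector, uniformly in $\theta$ and $y$. So the two values have opposite signs with probability at least $c$. Summing over at least $c\log n$ dyadic values of $y$ and at least $cn$ rays shows that $H$ has at least $cn\log n$ zeros on average. Some choice of signs attains this. \qed

\section{Concluding Remarks}\label{sec:concl}

\subsection*{The exceptional phases}
We conjecture that $N(\alpha)\le Cn\log^2n$ for every $\alpha$. Together with Theorem \ref{thm:lower}, this would determine the order of the maximum in the unimodular problem for $m=n-1$. By \eqref{eq:potential}, the conjecture can fail only at phases where the potential $U$ is large. At such a phase, the complexified zero curve of $H_\alpha$ runs very close to the complexified lemniscate over a set of positive area.

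\subsection*{The Littlewood exponent}
For $m=n-1$, the maximal number of zeros lies between $cn\log n$ and $n^{4/3+o(1)}$. The construction in Section \ref{sec:lower} prescribes $P+Q$ to exponentially high accuracy, and we do not know how to carry it out with $\pm1$ coefficients. It is possible that the Littlewood maximum has order $n\log n$, in which case the two problems of \cite{LT} would have different answers.

\subsection*{The parity condition}
The assumption that $n-m$ is odd is used only to bound the order of $R$ at $t=1$. A bound of $n^{4/3+o(1)}$ for that order would extend the exponent $4/3$ to all $m<n$.

\begin{thebibliography}{99}

\bibitem{BN} G. Binyamini and D. Novikov, \emph{The Pila--Wilkie theorem for subanalytic families: a complex analytic approach}, arXiv:1605.04537.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

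\bibitem{BFZ} A. Borichev, K. Fouchet, and R. Zarouf, \emph{On the Fourier coefficients of powers of a finite Blaschke product}, arXiv:2401.17520.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. 79 (1999), 22--46.

\bibitem{CLN} S. S. Chern, H. I. Levine, and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in Global Analysis, Univ. Tokyo Press, 1969, 119--139.

\bibitem{DGS} C. D'Andrea, A. Galligo, and M. Sombra, \emph{Quantitative equidistribution for the solutions of systems of sparse polynomial equations}, arXiv:1203.1843.

\bibitem{E} T. Erd\'elyi, \emph{On the zeros of polynomials with Littlewood-type coefficient constraints}, Michigan Math. J. 49 (2001), 97--111.

\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. 51 (1950), 105--119.

\bibitem{G} L. Geyer, \emph{Sharp bounds for the valence of certain harmonic polynomials}, Proc. Amer. Math. Soc. 136 (2008), 549--555.

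\bibitem{KS} D. Khavinson and G. \'Swiatek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. 131 (2003), 409--414.

\bibitem{LLL} S.-Y. Lee, A. Lerario, and E. Lundberg, \emph{Remarks on Wilmshurst's theorem}, arXiv:1308.6474.

\bibitem{LW} W. V. Li and A. Wei, \emph{On the expected number of zeros of a random harmonic polynomial}, Proc. Amer. Math. Soc. 137 (2009), 195--204.

\bibitem{LuW} D. Lu and Y. Wang, \emph{A note on the expectation of zeros of random harmonic polynomials: the Kac model}, Proc. Amer. Math. Soc. 153 (2025), 611--623.

\bibitem{LRZ} E. Lundberg, Z. Rosen, and T. Zhang, \emph{On the number of zeros of polyanalytic polynomials}, arXiv:2611.13278.

\bibitem{LT} E. Lundberg and A. Thomack, \emph{On the average number of zeros of random harmonic polynomials with i.i.d.\ coefficients: precise asymptotics}, arXiv:2308.10333.

\bibitem{W} A. S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. 126 (1998), 2077--2081.

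\end{thebibliography}

\end{document}
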